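# Singularities of the Exact Ground-State Energy of the Ising Spin Glass on Wide Strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of an Ising spin glass on a strip of width $W$ is a rational function of the probability that controls the randomness. Its poles have been computed up to $W=5$, and it has been suggested that they approach the real axis as $W\to\infty$. We prove that they do so on diagonal strips with antiperiodic boundary conditions, and we determine their positions. For every positive zero $j_k$ of the Bessel function $J_0$, the $\pm J$ model has a pole at $p\simeq1+j_k^2/8W^2$ and the site-random model has poles at $c\simeq\pm\,{\rm i}j_k/\sqrt8\,W$. The limiting form of the energy is obtained exactly. In the $\pm J$ model the poles accompany a square-root singularity of the two-dimensional domain-wall energy. For strips with free boundaries we establish pole-free discs valid for all large widths.

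## 1 Introduction

Exact ground-state energies of spin glasses on strips have so far been limited to very small widths. Derrida *et al.* [1] introduced a zero-temperature transfer-matrix method for chains and ladders, and Dress *et al.* [2] applied it to error-correcting codes. Kadowaki *et al.* [3] extended it to the $\pm J$ and site-random models on wider strips with free boundaries. They found closed expressions up to width three, and located poles in the complex-probability plane numerically for widths four and, in the $\pm J$ model, five.

By analogy with Lee–Yang zeros [4], they suggested that the poles of the $\pm J$ model approach the real axis near $p\sim0.9$. They saw no such series in the site-random model. Later studies of complex zeros in the $\pm J$ model concerned other variables, such as the field [5] and the replica number [6]. Zeros in the plane of transition probabilities have been studied for exclusion processes [7,8]. For spin-glass strips we know of no proof, under any boundary condition, that poles of the energy approach the real axis. The transition matrix grows rapidly with the width, and a zero of its determinant may be cancelled by the numerator of the energy.

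In the present paper we give such a proof for both models on diagonal strips with antiperiodic boundary conditions. Put $q=1-p$ in the $\pm J$ model and $q=c^2$ in the site-random model. At fixed $s=2W^2q>0$ we show that the energy per spin is

$$E_W=-2+\frac2W+\frac{2}{W^2}\bigl[s-2\Phi(s)+o(1)\bigr],\tag{1}$$

where

$$\Phi(s)=\sqrt s\,\frac{I_1(2\sqrt s)}{I_0(2\sqrt s)}=\sum_{k\ge1}\frac{s}{s+j_k^2/4}.\tag{2}$$

We then show that every pole of $\Phi$ attracts a true pole of $E_W$. The limit points are the ends of the physical interval. Whether poles also accumulate near $p\sim0.9$ is not decided here.

The function (2) is known as the velocity of polynuclear growth on a ring [9,10]. We also use the matching description of ground states [11,12] and the stationary measure of the discrete Hammersley process [13,14]. The new steps are the reduction of the two frustrated models to this process and a determinant formula for the energy with bounds independent of the width.

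In §2 we formulate the transfer-matrix calculation for arbitrary width. In §3 we derive eq. (1), locate the poles and treat the domain-wall energy. The results are discussed in §4. Appendix A evaluates an average needed in §3, and Appendix B deals with the free strips of Ref. [3].

## 2 Formulation of Exact Calculations

We follow Refs. [1–3] in regarding the zero-temperature transfer as a Markov chain, but advance by $W$ layers at a time. Angular brackets denote the average over the randomness.

### 2.1 $\pm J$ model

The spins sit at the points $(t,x)$ with $0\le t\le\ell$, $x\in\mathbb Z/2W\mathbb Z$ and $t+x$ even, where $W\ge3$. Bonds join $(t,x)$ to $(t+1,x\pm1)$. In the coordinates

$$y=(y_1,y_2)=\Bigl(\frac{t+x}2,\frac{t-x}2\Bigr)$$

this is the square lattice with $y$ identified with $y+(W,-W)$. It is thus a strip of $W$ lattice rows whose edges are joined after a shift. We call $t$ the *level*. The $2W$ bonds between two successive levels form a closed zigzag, called a *layer*.

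The Hamiltonian is

$$\mathcal H=-\sum_{b=\{v,v'\}}\epsilon_bJ_b\,\sigma_v\sigma_{v'} .$$

The $J_b$ are independent and equal $+1$ or $-1$ with probabilities $p$ and $q=1-p$. The antiperiodic condition is $\epsilon_b=-1$ for the bonds between $x=0$ and $x=1$, and $\epsilon_b=1$ otherwise. The two ends are free. We write $E_W$ for the mean ground-state energy per spin as $\ell\to\infty$. Reversing the spins on odd levels shows that $E_W$ is invariant under $p\leftrightarrow1-p$.

We identify each bond with the dual edge that crosses it. The dual vertices are the points with $t+x$ odd, and the dual graph has the same shape as the original one. Let $X$ be the set of bonds with $J_b=-1$, and let $Z$ be the set with $\epsilon_b\sigma_v\sigma_{v'}=-1$. The possible sets $Z$ are exactly those with even degree at all dual vertices of levels $1,\dots,\ell-1$ and an odd number of edges in every layer. We have

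$$\mathcal H=-2W\ell+2|X|+2J(Z),\qquad J(Z)=\sum_{b\in Z}J_b .\tag{3}$$

A *block* consists of $W$ successive layers, and successive blocks are identified by the translation $(t,x)\mapsto(t+W,x+W)$. Let $\alpha$ and $\alpha'$ be sets of odd size of dual vertices on the first and last levels of a block. Denote by $\partial Z$ the set of vertices of odd degree in $Z$. The zero-temperature transfer matrix is

$$M_X(\alpha,\alpha')=\min\{J(Z):\partial Z=\alpha\cup\alpha'\}.$$

Clearly

$$M_\emptyset-2|X|\le M_X\le M_\emptyset.\tag{4}$$

**Lemma 1.** *There are integer-valued functions $u_U,v_U$, indexed by the subsets $U$ of $\partial X$, such that*

$$M_X(\alpha,\alpha')+|X|=\min_U\,[u_U(\alpha)+v_U(\alpha')].\tag{5}$$

*In particular $M_\emptyset(\alpha,\alpha')=W+u(\alpha)+u(\alpha')$, where $u\ge0$ and $u$ vanishes on single points.*

*Proof.* We have $J(Z)+|X|=|Z\triangle X|$. The smallest size of an edge set with prescribed odd vertices is the smallest total length of a pairing of those vertices [11,12]. The left side of eq. (5) is therefore the smallest length of a pairing of the points of $\alpha$, $\alpha'$ and $\partial X$, counted with multiplicity.

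The graph distance is $\max(|\Delta t|,|\Delta x|)$, with $|\Delta x|\le W$ measured cyclically. A pair joining $\alpha$ to $\alpha'$ thus has length exactly $W$. Two such pairs can be replaced, at no extra cost, by one pair within $\alpha$ and one within $\alpha'$. Hence some optimal pairing contains at most one. Let $U$ be the set of points of $\partial X$ that it pairs with points of $\alpha$.

If $|U|$ is odd, no pair joins $\alpha$ to $\alpha'$. In this case define $u_U$ and $v_U$ as the smallest lengths of pairings of $\alpha\cup U$ and of $\alpha'\cup(\partial X\setminus U)$. If $|U|$ is even, there is exactly one such pair. In this case leave one point of $\alpha$ and one of $\alpha'$ unpaired in these two minimizations, and add $W$ to $u_U$.

Every term in eq. (5) is the length of a pairing, and one term is optimal. For $X=\emptyset$ there is a single term, and $u(\alpha)$ is the smallest length of a pairing of all but one of the points of $\alpha$. ∎

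The energy of the part already traversed is described by an integer-valued function $f(\alpha)$, normalized by $\min(f+u)=0$. One block transforms it according to

$$g(\alpha')=\min_\alpha\,[f(\alpha)+M_X(\alpha,\alpha')]-W,\qquad r=\min(g+u),\qquad f'=g-r.\tag{6}$$

Equation (4) and Lemma 1 give

$$u-2|X|\le g\le u,\qquad -2|X|\le r\le0 .\tag{7}$$

We may therefore take as states the finitely many normalized $f$ with $|f-u|\le4W^2$. An *empty* block, meaning one with $X=\emptyset$, gives $f'=u$ and $r=0$ from every state. The next lemma shows that a block with few negative bonds also erases almost all information about the state.

**Lemma 2.** *Fix $X$ with $|X|\le K$. As $f$ ranges over all states, $f'$ takes at most $(2K+2)^{4^K}$ values, whatever the width.*

*Proof.* By eq. (5), $g=\min_U(\lambda_U+v_U)$. There are at most $4^K$ terms, and only the integers $\lambda_U$ depend on $f$. Put $m_U=\max(u-v_U)$. The lower bound on $g$ in eq. (7) gives $\lambda_U\ge m_U-2K$. If $\lambda_U>m_U$, the term exceeds $u\ge g$ everywhere and can be dropped. This leaves $2K+2$ possibilities for each $U$. ∎

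Start from $f=u$, and let $F_n$ be the sum of the increments $r$ over $n$ blocks. Iterating eq. (6) gives

$$F_n+nW=\min_Z\,[u(\alpha)+J(Z)+u(\alpha')],\tag{8}$$

where $\alpha,\alpha'$ are the odd vertices of $Z$ at the two ends. The end terms are bounded independently of $n$. A block has $W^2$ spins and on average $s=2W^2q$ negative bonds, so eq. (3) yields

$$E_W=-2+\frac2W+\frac2{W^2}(s+R_W),\qquad R_W=\lim_{n\to\infty}\frac{\langle F_n\rangle}n.\tag{9}$$

Let $S(a,a')$ be the transition probability between states, and let $\bar r(a)$ be the mean increment from state $a$. Write $o$ for the state $u$, $\delta_o$ for its unit row vector and $\mathbf 1$ for the column of ones. Put $S'=S-\mathbf 1\delta_o$.

For $0<q<1$ every state leads to $o$, so there is a unique stationary distribution $P$. It satisfies $P(I-S')=\delta_o$. The matrix $I-S'$ is invertible, since a left null vector would be an invariant vector of $S$ with sum zero. Hence

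$$R_W=\delta_o(I-S')^{-1}\bar r.\tag{10}$$

This rational function defines the energy for complex probabilities.

### 2.2 Site-random model

Each site now carries independently an ion $A$ with probability $c$, or an ion $B$. The coupling is $+1$ for $A$–$A$ pairs and $-1$ otherwise. After the spins on odd levels are reversed, the set $X$ of negative bonds is the set of $A$–$A$ bonds. A given bond belongs to $X$ with probability $q=c^2$. Reversing also the spins of the $A$ ions, and then the odd levels again, exchanges the roles of $A$ and $B$. Thus $E_W$ is invariant under $c\leftrightarrow1-c$.

Equations (3)–(10) remain valid if the state includes the set of $A$ ions on the last level reached. The state $o$ then consists of $f=u$ and a level of $B$ ions.

To treat the two models together, we describe a block by data $\omega$ that are independent of the current state and that determine the transition from every state. We write $\mu(\omega)$ for their probability, which is a polynomial in $p$ or $c$.

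- In the $\pm J$ model, $\omega=X$ and $\|\omega\|=|X|$.
- In the site-random model, $\omega=(\eta_1,\eta_W,X')$. Here $\eta_1,\eta_W$ are the sets of $A$ ions on the first and last new levels, and $X'$ is the part of $X$ outside the first layer. We put $\|\omega\|=|X'|+2|\eta_1|$.

In both cases $|X|\le\|\omega\|$. For given $\omega$, the set $X$ takes at most $2^{\|\omega\|}$ values as the current state varies.

We need one counting estimate. Let $Y$ run over the bond sets in a region of $N$ sites, and let $V(Y)$ be the set of their endpoints. For small $\theta\ge0$,

$$\sum_Y\theta^{|V(Y)|}\le\exp(CN\theta^2),\tag{11}$$

where $C$, here and below, denotes an absolute constant. Indeed, the weight factorizes over connected components. Each component has $k\ge2$ sites, and at most $C^k$ connected bond sets with $k$ sites contain a given site.

## 3 Systems with Large Widths

We use the complex variable $\zeta=2W^2(1-p)$ in the $\pm J$ model and $\zeta=\sqrt2\,Wc$ in the site-random model. Thus $s=\zeta$ and $s=\zeta^2$, respectively.

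### 3.1 Determinant formula

The size of the matrix in eq. (10) grows with $W$. Lemma 2 nevertheless allows us to bound its determinant as in Fredholm's theory of integral equations.

**Lemma 3.** *For every $L$ and all sufficiently large $W$, we have $R_W=N_W/D_W$ in $|\zeta|<L$. The functions $N_W$ and $D_W$ are holomorphic and bounded by a constant depending only on $L$, and $D_W(0)=1$.*

*Proof.* We first show that in this disc

$$\sum_\omega|\mu(\omega)|\,2^{\|\omega\|}\le C_L,\tag{12}$$

with $C_L$ independent of $W$. In the $\pm J$ model the sum equals $(|1-q|+2|q|)^{2W^2}\le e^{3L}$.

In the site-random model, inclusion–exclusion gives

$$\mu(\eta_1,\eta_W,X')=\sum_{Y\supset X'}(-1)^{|Y\setminus X'|}\,{\rm Prob}\bigl(\eta_1,\eta_W,\text{ and all sites of }V(Y)\text{ are }A\bigr).$$

Take absolute values, multiply by $2^{\|\omega\|}$ and sum at fixed $Y$. The sum over $X'\subset Y$ gives $3^{|Y|}\le9^{|V(Y)|}$. Each site of $V(Y)$ contributes at most $4|c|$. Each other site on the two recorded levels contributes at most $1+5|c|$. By eq. (11), the total is at most $(1+5|c|)^{2W}\exp(CW^2|c|^2)$. This is bounded because $W|c|<L$, so eq. (12) holds.

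Choose $K$ with $2^{-K}C_L\le1/2$. Split $S=S_1+S_2$, where $S_1$ collects the blocks with $\|\omega\|\le K$. The absolute row sums of $S_2$ are at most $1/2$. Hence $Q=(I-S_2)^{-1}$ is holomorphic, with absolute row sums at most $2$.

For a matrix $G$ define

$$\|G\|_*=\sum_{a'}\max_a|G(a,a')|.$$

By Lemma 2, each $\omega$ with $\|\omega\|\le K$ contributes to at most $\kappa=2^K(2K+2)^{4^K}$ columns of $S_1$. Therefore $\|S_1\|_*\le\kappa C_L$. Equations (7) and (12) also give $|\bar r(a)|\le2C_L$. Setting

$$G=Q(S_1-\mathbf 1\delta_o),\qquad z=Q\bar r,$$

we obtain $\|G\|_*\le2(\kappa C_L+1)$ and $\|z\delta_o\|_*\le4C_L$.

Since $I-S'=(I-S_2)(I-G)$, eq. (10) becomes

$$R_W=\delta_o(I-G)^{-1}z=\frac{\det(I-G+z\delta_o)-\det(I-G)}{\det(I-G)}.\tag{13}$$

For any matrix $G'$, expansion in principal minors and Hadamard's inequality give

$$|\det(I+G')|\le\sum_{m\ge0}\frac{m^{m/2}}{m!}\|G'\|_*^m<\infty .$$

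This bound does not involve the size of the matrix, so it controls both determinants in eq. (13). At $\zeta=0$ we have $S_1=\mathbf 1\delta_o$, hence $G=0$ and $D_W(0)=1$. ∎

### 3.2 Real probabilities

**Lemma 4.** *For fixed real $s>0$, $R_W\to-2\Phi(s)$ as $W\to\infty$ in both models.*

*Proof.* By eq. (8), changing one bond changes $F_n$ by at most $2$. By eq. (6), $F_n$ is additive across an empty block. Emptying block $n+1$ therefore shows that

$$|\langle F_{n+m}\rangle-\langle F_n\rangle-\langle F_m\rangle|\le4s.$$

It follows that

$$|\langle F_n\rangle-nR_W|\le4s\tag{14}$$

for all $n$ and $W$. We now fix $n$ and let $W\to\infty$.

Put a *mark* at the lower-level endpoint of each dual edge of $X$. A *chain* is a sequence of marks which, when lifted to the plane, increases strictly in both $y_1$ and $y_2$. Let $\Lambda_n$ be the largest number of marks in a chain. Call $X$ *sparse* if the marks of any two of its edges have cyclic distance greater than $|X|$ in both $y_1\bmod W$ and $y_2\bmod W$. We claim that

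$$F_n=-2\Lambda_n\quad\text{for sparse }X.\tag{15}$$

Add an empty block at each end, so that the length is $\ell=(n+2)W$. By Lemma 1 and eq. (8), $F_n+\ell$ is the minimum of $J(Z)$ over sets $Z$ with one odd vertex at each end and no others. Such a set is an edge-disjoint union of a simple path between the ends and of simple cycles. A cycle with $J<0$ has length less than $2|X|$ and contains at least two negative edges, which sparseness forbids. The minimum is thus attained by a path.

Suppose the path has $\nu$ negative edges and $\beta$ backward steps, that is, steps that lower the level. Its energy is

$$J=\ell+2\beta-2\nu .\tag{16}$$

The edges of any chain lie on a path without backward steps, so $F_n\le-2\Lambda_n$. Conversely, an optimal path has $\beta\le\nu\le|X|$. Between two successive negative edges on it, neither coordinate of the mark can decrease by more than $|X|$. Sparseness then forces both coordinates to increase. These marks form a chain, so $\nu\le\Lambda_n$, and eq. (15) follows.

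In the $\pm J$ model, $\langle|X|^2\rangle$ stays bounded as $W\to\infty$. Each level contains every residue of $y_1$ and of $y_2$ exactly once. For fixed $k$, the expected number of pairs of negative edges within cyclic distance $k$ in either coordinate is therefore $O(k/W)$. Hence $X$ is sparse with probability tending to one. Both sides of eq. (15) are bounded by $2|X|$ in modulus, so

$$\langle F_n\rangle+2\langle\Lambda_n\rangle\to0.\tag{17}$$

The marks are independent, with density $\rho=1-(1-q)^2$, and $W^2\rho\to s$.

For the site-random model we use the following theorem [15]. Suppose each indicator $\xi_b$ is independent of the family of indicators outside a neighbourhood $\mathcal N_b\ni b$. Then the joint law differs in total variation from that of independent indicators with the same means by at most

$$C\sum_b\Bigl[\sum_{b'\in\mathcal N_b}\langle\xi_b\rangle\langle\xi_{b'}\rangle+\sum_{b'\in\mathcal N_b\setminus\{b\}}\langle\xi_b\xi_{b'}\rangle\Bigr].$$

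Take $\xi_b$ to be the indicator of $b\in X$, and $\mathcal N_b$ the bonds sharing a site with $b$. The bound is $O(nW^2c^3)=O(1/W)$. Since $\langle|X|^2\rangle$ is again bounded, $\langle F_n\rangle$ differs by $o(1)$ from its value in the $\pm J$ model with $q=c^2$.

Appendix A shows that $|\langle\Lambda_n\rangle-n\Phi_W|\le2\Phi_W$, where $\Phi_W\to\Phi(s)$. With eqs. (14) and (17), this gives

$$\limsup_{W\to\infty}|R_W+2\Phi(s)|\le\frac{4s+4\Phi(s)}n .$$

Letting $n\to\infty$ completes the proof. ∎

### 3.3 Location of the singularities

Lemmas 3 and 4 lead to the main result.

**Theorem 1.** *On antiperiodic diagonal strips the following statements hold.*

*(a) Equation (1) holds in both models for every fixed $s>0$.*

*(b) For every fixed $k\ge1$, the rational function $E_W$ has, as $W\to\infty$, poles at*

$$p=1+\frac{j_k^2+o(1)}{8W^2}\quad(\pm J\text{ model}),\qquad c=\pm\,{\rm i}\,\frac{j_k+o(1)}{\sqrt8\,W}\quad(\text{site-random model}).\tag{18}$$

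*It also has poles at their images under $p\to1-p$ and $c\to1-c$.*

*(c) Some fixed disc around $\zeta=0$ contains no pole for all large $W$. The number of poles in any fixed disc of the $\zeta$ plane stays bounded.*

*Proof.* Part (a) is eq. (9) combined with Lemma 4.

For (b), let $\zeta_*$ be a pole of $\Phi(s(\zeta))$, and take $\varepsilon>0$ and $L>|\zeta_*|+\varepsilon$. Suppose that $R_W$ has no pole in $|\zeta-\zeta_*|<\varepsilon$ for infinitely many $W$. By Lemma 3 and Montel's theorem, along a subsequence of these widths $N_W\to N$ and $D_W\to D$ locally uniformly in $|\zeta|<L$, with $D(0)=1$.

Lemma 4 gives $N=-2\Phi D$ on the interval $(0,L)$, and hence throughout the disc. Choose a circle of radius less than $\varepsilon$ around $\zeta_*$ that avoids the zeros of $D$ and surrounds no other pole of $\Phi$. On this circle $R_W\to-2\Phi$ uniformly. The contour integral of $R_W$ vanishes, whereas that of $\Phi$ does not, because $\zeta_*$ is a simple pole. This is a contradiction. The poles of $\Phi$ are at $s=-j_k^2/4$, which gives eq. (18).

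For (c), recall that the $D_W$ are uniformly bounded and satisfy $D_W(0)=1$. Cauchy's estimate gives a common zero-free disc, and Jensen's formula bounds the number of zeros. ∎

The poles in eq. (18) belong to the energy itself and are not cancelled by its numerator. Parts (b) and (c) show that the distance from $p=1$ to the nearest pole is exactly of order $W^{-2}$. In the site-random model the distance from $c=0$ is exactly of order $W^{-1}$.

### 3.4 The limit of infinite width

Since $\Phi(s)\sim\sqrt s$ for large $s$, eq. (1) suggests a square-root singularity in two dimensions. This requires a separate proof, because there $W\to\infty$ at fixed $p$.

Let $E_W^{\rm per}$ be the energy per spin of the $\pm J$ model with all $\epsilon_b=1$. The domain-wall energy per layer, in units of $2$, is

$$\Delta_W(p)=\frac W2\,(E_W-E_W^{\rm per}),\qquad\Delta_W(1)=1 .$$

We estimate it by the block and first-moment arguments used for increasing subsequences [16].

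**Theorem 2.** *For all sufficiently small $q=1-p>0$ and all $W\ge q^{-1/2}$,*

$$1-14\sqrt q\le\Delta_W(p)\le1-\tfrac12\sqrt q .\tag{19}$$

*In particular, every limit of $\Delta_W$ as $W\to\infty$ has infinite slope at $p=1$.*

*Proof.* In the periodic problem $Z$ has an even number of edges in each layer. Thus

$$\Delta_W=\lim_{\ell\to\infty}\frac1\ell\Bigl\langle\min_{\rm odd}J-\min_{\rm even}J\Bigr\rangle .$$

*Lower bound.* An optimal odd set contains a simple path between the ends, and removing it leaves an even set. By eq. (16), the difference of the minima is at least $\ell-2\max(\nu-\beta)$, where the maximum is over such paths.

Let $(d_1,d_2)$ be the lifted displacement between the marks of two successive negative edges on a path. It requires at least $d_1^-+d_2^-$ backward steps, where $d^-=\max(-d,0)$. The sum of $d_1+d_2$ over all these displacements is at most $\ell$. For $a=4\sqrt{eq}\le1/3$ we have

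$$2eq\Bigl(\sum_{d\in\mathbb Z}e^{-ad-d^-}\Bigr)^2\le2eq\,(2/a)^2=\frac12 .$$

Summing over all sequences of distinct edges therefore gives $\langle e^{\max(\nu-\beta)}\rangle\le CW\ell\,e^{a\ell}$. By Jensen's inequality, $\Delta_W\ge1-2a\ge1-14\sqrt q$.

*Upper bound.* Let $Z_0$ be an optimal even set, and decompose it into simple cycles and simple paths with endpoints on the end levels. Each cycle has $J\le0$, since it could otherwise be removed. The same holds for each path that returns to its starting end, and for each pair of paths joining the two ends.

A given path or cycle of length $m$ has $J\le0$ with probability at most $(2\sqrt q)^m$. At most $3^m$ cycles of length $m\ge4$ pass through a given edge. For an edge at distance at least $\sqrt\ell$ from the ends, the contribution of the paths vanishes as $\ell\to\infty$ by the same estimate. Such an edge thus belongs to $Z_0$ with probability at most $Cq^2+o(1)$.

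Place successive $d\times d$ squares of dual vertices along the diagonal $y_1=y_2$, with $d=\lceil q^{-1/2}\rceil\le W$. There is one square for every $2d$ levels. A square contains the mark of an edge of $X\setminus Z_0$ with probability at least $1-e^{-2}-Cd^2q^2-o(1)>0.8$.

Choose one such edge in each square where it exists. Their marks form a chain, so they lie on a path $\gamma$ between the ends without backward steps. The set $Z_0\triangle\gamma$ is odd, and

$$J(Z_0\triangle\gamma)-J(Z_0)\le\ell-2\,|\gamma\cap X\setminus Z_0| .$$

Hence $\Delta_W\le1-0.8/d\le1-\frac12\sqrt q$. ∎

## 4 Summary and Discussion

We have carried the exact transfer-matrix calculation to the limit of large width for the $\pm J$ and site-random models on antiperiodic diagonal strips. Near the pure systems the energy has the limiting form (1). Its poles approach the real axis along the series (18), and their number grows without bound. In the $\pm J$ model their limit point is a singular point of the two-dimensional domain-wall energy. The analogy with Lee–Yang zeros proposed in Ref. [3] is therefore realized in this setting.

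The site-random model also has such series. They approach $c=0$ and $c=1$ perpendicularly to the real axis, at the slower rate $W^{-1}$, because two neighbouring ions are needed to make one negative bond. In the $\pm J$ model the approach is asymptotically along the real axis, from outside the physical interval.

The poles found here come from the domain wall, which contributes only at order $1/W$ to the energy per spin. Their accumulation thus does not by itself imply a singularity of the bulk energy. It also depends on the geometry. Appendix B shows that the free strips of Ref. [3] have no poles for $|q|\le\delta\log W/W$, a region much larger than the scale $W^{-2}$ of eq. (18).

We have not proved that the poles of free strips approach the real axis. Nor have we shown, for any boundary condition, that poles accumulate at the bulk critical concentration. Both questions remain open.

## Appendix A: Evaluation of the Average $\langle\Lambda_n\rangle$

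Let $\chi(y)$ be independent indicators of marks with density $\rho$ on the dual levels $0,\dots,nW-1$. Given a height function $h$ on levels $-2$ and $-1$, extend it by

$$h(y)=\max\{h(y-e_1),\,h(y-e_2),\,h(y-e_1-e_2)+\chi(y)\},$$

where $e_1,e_2$ are the unit vectors. This is the discrete Hammersley process [13,14]. We verify its stationary measure on the ring directly.

Suppose the increments of $h$ along the edges of one layer are $0$ or $1$. Let $(a_1,a_2)$ be the increments in the directions $e_1,e_2$ on the two edges leaving $y-e_1-e_2$. The recursion determines the increments on the two edges entering $y$ as follows.

- The pairs $(1,0)$ and $(0,1)$ are unchanged.
- The pair $(1,1)$ becomes $(0,0)$.
- The pair $(0,0)$ becomes $(1,1)$ with probability $\rho$, and is otherwise unchanged.

This rule preserves $a_1-a_2$ and leaves the weights $\rho^{(a_1+a_2)/2}$ invariant. The $W$ pairs in a layer are updated independently. Since $h$ is single-valued on the ring, a layer has the same number $N$ of unit increments in each direction. The distribution with weight $\rho^N$ on such layers is therefore stationary. Under it each edge has mean increment $\Phi_W/W$, where

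$$\Phi_W=\langle N\rangle=\frac{\sum_NN\binom WN^2\rho^N}{\sum_N\binom WN^2\rho^N}.$$

Start from this distribution. Along a straight path from level $-1$ to a vertex $y$ on level $nW-1$, the height increases on average by $n\Phi_W$. The initial heights $h_0$ vary by at most $N$. Iterating the recursion gives

$$\min h_0+\Lambda_{n-1}\le h(y)\le\max h_0+\Lambda_n .$$

The left inequality holds because $y$ can be reached without backward steps from every vertex at least $W$ levels below it. Taking averages, we find

$$(n-1)\Phi_W\le\langle\Lambda_n\rangle\le(n+2)\Phi_W .$$

If $W^2\rho\to s$, then $\binom WN^2\rho^N\to s^N/N!^2$, and these terms are bounded by $(W^2\rho)^N/N!^2$. Since $\sum_Ns^N/N!^2=I_0(2\sqrt s)$, dominated convergence gives $\Phi_W\to\Phi(s)$.

## Appendix B: Strips with Free Boundaries

Consider the strips of Ref. [3], which have $W$ rows parallel to a lattice axis and free boundaries. In the site-random model we again reverse one sublattice, so that $X$ is the set of $A$–$A$ bonds.

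**Theorem 3.** *There is $\delta>0$ such that, for all large $W$, the ground-state energy has no pole in $|q|\le\delta\log W/W$, where $q=1-p$ or $q=c^2$.*

*Proof.* Let $g_{[a,b]}$ be the minimum of $J(Z)$ in the rectangle formed by columns $a,\dots,b$, where $Z$ is the set of bonds with opposite spins. Set it to zero for an empty interval, and define

$$H_n=g_{[1,n]}-g_{[2,n]}-g_{[1,n-1]}+g_{[2,n-1]}.$$

The energy per spin is a polynomial in $q$ plus $(2/W)\sum_n\langle H_n\rangle$, provided the series converges absolutely. Each $\langle H_n\rangle$ is a polynomial in $p$ or $c$. It suffices to prove uniform convergence in the stated region.

An optimal $Z$ is an edge-disjoint union of *contours*, that is, simple dual cycles or simple dual paths with both ends outside the rectangle. Each has $J\le0$, since it can be removed separately.

Form the union of all contours with $J\le0$ for the four rectangles. Each of the four minimizations splits into a sum over the connected components of this union. A component with no vertex of abscissa at most $3/2$ contributes equally whether or not column $1$ is present, so it cancels in $H_n$. The same holds at the right end.

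If $H_n\ne0$ and $n\ge4$, some sequence of successively intersecting contours therefore spans a distance of at least $n-2$. In a shortest such sequence, each edge belongs to at most two contours. At least half the edges of each contour are negative. Their union is thus a connected set of $m\ge n-2$ edges, of which at least $m/4$ are negative. There are at most $(W+1)C^m$ choices for this set together with a subset $Y_0$ of $\lceil m/4\rceil$ negative edges.

Let $\mu(X)$ now be the probability of $X$ in the $W\times n$ rectangle, continued to complex parameters. In the $\pm J$ model, for $|q|<1$,

$$\sum_{X\supset Y_0}|\mu(X)|\le|q|^{m/4}e^{4Wn|q|}.$$

In the site-random model, inclusion–exclusion gives, for small $|c|$,

$$\sum_{X\supset Y_0}|\mu(X)|\le\sum_{Y\supset Y_0}2^{|Y|}|c|^{|V(Y)|}\le(81|c|)^{|V(Y_0)|}e^{CWn|c|^2}.$$

Here we summed freely over the at most $4|V(Y_0)|$ bonds touching $V(Y_0)$, and applied eq. (11) to the remaining bonds. Note that $|V(Y_0)|\ge m/8$.

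Since $|H_n|\le CWn$, both models satisfy, for small $|q|$,

$$|\langle H_n\rangle|\le CW^2n\,\bigl(C|q|^{1/16}\bigr)^{n-2}e^{CWn|q|}.$$

In the stated region,

$$|q|^{1/16}e^{CW|q|}\le(\delta\log W/W)^{1/16}\,W^{C\delta}.$$

For small enough $\delta$ the right side tends to zero as $W\to\infty$. The series then converges geometrically and uniformly for all large $W$. ∎
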